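\documentclass{amsart}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand\mcI{\mathcal{I}}
\newcommand\mcJ{\mathcal{J}}
\newcommand\mcP{\mathcal{P}}
\newcommand\mcQ{\mathcal{Q}}
\newcommand\wrt{\,{\rm d}}

\begin{document}

\title{Littlewood--Paley theory by halves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M.~Cowling and T.~Tao that
the $\ell^{p'}$ Littlewood--Paley inequality conjectured by
J.-L.~Rubio de Francia is false when $1<p<2$. One subdivision of the
intervals shows that a best constant would be larger than itself.
\end{abstract}

\maketitle

For an interval $I$ in $\R$, define the projection $S_I$ by
\[
S_Ig(x)=\int_I \hat g(\xi)\,e^{2\pi ix\xi}\wrt\xi .
\]
Littlewood--Paley theory compares a function $g$ with its pieces
$S_Ig$, as $I$ runs over a family $\mcI$ of intervals which are
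disjoint apart from their endpoints. J.-L.~Rubio de Francia
\cite{RdF} showed that, for every such family, the $\ell^2$ norm of
the pieces is controlled in $L^p(\R)$ by $g$ when $2\le p<\infty$.

He also saw what goes wrong when $1<p<2$. Throughout this note, $f$
is the function whose Fourier transform is $\chi_{[0,1]}$. Since
$\abs{f(x)}=\abs{\sin\pi x}/\abs{\pi x}$, it lies in $L^p(\R)$
whenever $p>1$. An affine change of the variable $\xi$ gives
\begin{equation}\label{f: scaling}
\abs{S_If(x)}=\abs{I}\,\bigl|f(\abs{I}x)\bigr|
\qquad\text{if } I\subseteq[0,1].
\end{equation}
So when $[0,1]$ is cut into $m$ equal parts, the $\ell^q$ norm of the
pieces of $f$ has $L^p$ norm $m^{1/q-1/p'}\norm{f}_p$, where
$p'=p/(p-1)$. This excludes every $q$ less than $p'$, and Rubio de
Francia \cite[Conjecture~7.2]{RdF} proposed that $p'$ itself works,
that is, that
\begin{equation}\label{f: conj}
\norm{G_{\mcI}\,g}_p\le B_p\norm{g}_p
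\quad\forall g\in L^p(\R),
\qquad\text{where }
G_{\mcI}\,g=\Bigl(\sum_{I\in\mcI}\abs{S_Ig}^{p'}\Bigr)^{1/p'} .
\end{equation}

Cowling and Tao \cite{CT} disproved this: \emph{there is a single
family $\mcI$ for which \eqref{f: conj} fails for every $p$ in
$(1,2)$, whatever the constant $B_p$.} They cut $[n,n+1]$ into $2^n$
equal parts, bound each projection of a dilate of $f$ from below,
assemble the bounds from $N$ scales into a minorant of the form
$c\abs{x}^{-1/p}$, and integrate to compare two rates of growth
in~$N$. Weaker forms of \eqref{f: conj} are true. T.-S.~Quek
\cite{Q} obtained one for well-distributed families, with the Lorentz
space $L^{p,p'}$ on the left and an optimal second index, and
S.~Kr\'ol \cite{K1} obtained the weak type inequality for all
families; see the account in \cite{K2}.

Our aim is to prove the theorem of Cowling and Tao without estimating
any projection and without summing over scales. We use only the
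identity \eqref{f: scaling} and the inequality $2^{p-1}<2$. For
completeness, we also recover the other result of \cite{CT}, which
corrects a statement about real interpolation in \cite{CFF}.

The test function is Rubio de Francia's, and the insight that
intervals of very different lengths contribute in different parts of
$\R$ comes from \cite{CT}. The device of playing two widely separated
copies of a function against a best constant is borrowed from
L.~H\"ormander's proof \cite[Theorem~1.1]{H} that translation
invariant operators cannot lower the Lebesgue exponent; here
dilations take the place of translations.

\subsection{A doubling argument against Rubio de Francia's conjecture}

Let $\mcP_0,\mcP_1,\dots$ be a list of the finite partitions of
$[0,1]$ into intervals with rational endpoints, and let $\mcI$ consist
of the intervals $n+I$, where $n\ge0$ and $I\in\mcP_n$. Fix $p$ in
$(1,2)$. If \eqref{f: conj} holds for $\mcI$, then taking
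$g(x)=e^{2\pi inx}f(x)$ shows that
\[
A=\sup_n\norm{G_{\mcP_n}f}_p^p
\]
is finite. It is also positive, as $f\ne0$.

Take any $\mcP$ in the list, and write $G$ for $G_{\mcP}f$. Bisect
each interval of $\mcP$, leave the left half alone, and cut the right
half into $m$ equal parts. The resulting partition $\mcQ$ is again in
the list. By \eqref{f: scaling}, shrinking an interval $I$ by a
factor $t$ changes $\abs{S_If(x)}$ into $t\abs{S_If(tx)}$, so
\[
\bigl(2\,G_{\mcQ}f(2x)\bigr)^{p'}
=G(x)^{p'}+\bigl(m^{-1/p}\,G(x/m)\bigr)^{p'} .
\]
Keep only the first term on the right when $\abs{x}<\sqrt m$, and only
the second when $\abs{x}>\sqrt m$. Raising to the power $p/p'$ and
integrating, we get
\[
2^{p-1}A\;\ge\;2^{p-1}\norm{G_{\mcQ}f}_p^p
\;\ge\;\int_{\abs{x}<\sqrt m}G(x)^p\wrt x
      +\int_{\abs{x}>1/\sqrt m}G(x)^p\wrt x .
\]
As $m\to\infty$, each integral tends to $\norm{G}_p^p$. Since $\mcP$
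was arbitrary,
\[
2^{p-1}A\ge2A,
\]
which is absurd because $p<2$. This proves the theorem.

\medskip
We add a remark, which is not needed for the proof. By making
infinitely many cuts at once, in the manner of \cite{CT}, one obtains
from \eqref{f: scaling} an explicit family $\mcJ$ for which the one
function $f$ is a counterexample for every~$p$. Split $[0,1)$ into
intervals of lengths $a_n=c/(n\log^2n)$, where $n\ge2$ and $c$ is
chosen so that $\sum a_n=1$. Form $\mcJ$ by cutting the interval of
length $a_n$ into $2^n$ parts of length $\delta_n=2^{-n}a_n$. These
parts alone give
$G_{\mcJ}f(x)^p\ge a_n^{p-1}\delta_n\abs{f(\delta_nx)}^p$. The
intervals $(1/\delta_n,2/\delta_n)$ are disjoint, and integration
over them yields
\[
\norm{G_{\mcJ}f}_p^p\ge\sum_{n\ge2}a_n^{p-1}\int_1^2\abs{f(x)}^p\wrt x
=\infty\qquad\forall p\in(1,2).
\]

\subsection{Why the interpolation space is smaller than $L^p$}

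Write $M_nu$ for $\int_n^{n+1}u(x)\wrt x$, and $D(\R)$ for the
subspace of $L^1(\R)$ on which $M_n$ vanishes for every integer~$n$.
It was asserted in \cite{CFF} that
$[D(\R),L^2(\R)]_{\theta,p}=L^p(\R)$ when $1/p=1-\theta/2$. Cowling
and Tao showed that, on the contrary, every $M_n$ vanishes on
$[D(\R),L^2(\R)]_{\theta,q}$, for $0<\theta<1$ and $1\le q\le\infty$.
Their observation may be put as follows, with the $K$-method in place
of the $J$-method; the two methods define the same spaces
\cite[Theorem~3.3.1]{BL}.

The interpolation space consists of those $u$ in $D(\R)+L^2(\R)$ for
which $t^{-\theta}K(t,u)$ is in $L^q(\R^+,{\rm d}t/t)$, where
\[
K(t,u)=\inf\bigl\{\norm{v}_1+t\norm{w}_2 :
u=v+w,\ v\in D(\R),\ w\in L^2(\R)\bigr\}.
\]
For any such decomposition, $\abs{M_nu}=\abs{M_nw}\le\norm{w}_2$, and
therefore
\[
t^{-\theta}K(t,u)\ge t^{1-\theta}\abs{M_nu}.
\]
The right hand side is in $L^q(\R^+,{\rm d}t/t)$ only if $M_nu=0$. In
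particular, $\chi_{[0,1]}$ belongs to $L^p(\R)$ but to none of these
interpolation spaces.

\end{document}
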